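# Sharp geometric estimates for nonlinear resolvents in the unit disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elin, Shoikhet and Sugawa proved that the resolvents of a holomorphic generator vanishing at the origin satisfy the Noshiro–Warschawski condition and are hyperbolically convex, hence starlike of order 1/2. We prove sharp quantitative forms of the first two properties for arbitrary generators, together with a sharp pre-Schwarzian bound. We deduce that every resolvent has a $K$-quasiconformal extension to $\mathbb C$, with $K$ absolute. For generators vanishing at the origin, we find the sharp order of starlikeness for every value of $r\operatorname{Re}f'(0)$, answering a question of Elin and Jacobzon. We also find the sharp Noshiro–Warschawski constant when $f'(0)>0$.

## 1. Introduction

Let $\Delta$ be the unit disk and $\mathcal G$ the set of generators of continuous semigroups of holomorphic self-maps of $\Delta$, with the sign convention $\dot u+f(u)=0$. We use two standard facts.

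* A holomorphic function $f$ belongs to $\mathcal G$ if and only if
$$f(z)=c-\bar c z^2+zq(z),\qquad c\in\mathbb C,\quad \operatorname{Re}q\ge0 \tag{1}$$
with $q$ holomorphic [1]. In particular, $\mathcal G$ is a convex cone.
* If $f\in\mathcal G$, $r>0$ and $w\in\Delta$, then $z+rf(z)=w$ has exactly one solution $z=J_r(w)$ in $\Delta$. The *resolvent* $J_r$ is holomorphic and univalent [15].

Let $\mathcal N\subset\mathcal G$ consist of the functions with $f(0)=0$ and $\operatorname{Re}(f(z)/z)>0$. For $f\in\mathcal N$ we write $a=r\operatorname{Re}f'(0)$.

### Known results

The main theorem of Elin, Shoikhet and Sugawa [6] states that, for $f\in\mathcal N$, one has $\operatorname{Re}J_r'>0$, the domain $J_r(\Delta)$ is hyperbolically convex, and this domain decreases with $r$. Consequently $J_r$ is starlike of order $1/2$. They also obtain a quasiconformal extension when $\sup|\arg(f(z)/z)|<\pi/2$. Their convexity proof uses Solynin's theorem [16] on the sets $\{|z|<|\varphi(z)|\}$; see [3, 10] for later work on such sets.

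The best subsequent results known to me are the following.

* Hotta, Schleißinger and Sugawa [9] proved that $J_r(\Delta)$ decreases with $r$ for every $f\in\mathcal G$.
* Elin and Jacobzon [5] proved that, for $f\in\mathcal N$ and $a>5.924\ldots$,
$$\left|\frac{J_r(w)}{wJ_r'(w)}-1\right|\le T,\qquad T=\frac{6a(1+a)}{(1+a)^3-3(5a-1)}. \tag{2}$$
In that range this gives starlikeness of order $1/(1+T)$ and a quasiconformal extension. Their Question 2 asks whether resolvents extend quasiconformally to $\mathbb C$. Their Question 3 asks for the sharp order of starlikeness.
* Elin [4] obtained (2) with $T=2a\rho/[(1-\rho)^2+a(1-\rho^2)]$, provided that $\rho=|1-rf'(0)|^{-1}<1$. For $f'(0)>0$ this is $T=2a/(a^2-4)$, which improves the order $1/2$ only for $a>1+\sqrt5$.

### New results

For a univalent map $J:\Delta\to\Delta$ put
$$H_J(w)=\operatorname{Re}\left(1+\frac{wJ''(w)}{J'(w)}+\frac{2wJ'(w)\overline{J(w)}}{1-|J(w)|^2}\right).$$
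By the criterion of Ma and Minda [12], $J(\Delta)$ is hyperbolically convex if and only if $H_J>0$ on $\Delta$.

**Theorem 1.** *Let $J=J_r$ be a resolvent of an arbitrary $f\in\mathcal G$. For all $w\in\Delta$:*

* (a) $\operatorname{Re}\big(1/J'(w)\big)\ge\sqrt{1-|w|^2}$;
* (b) $H_J(w)\ge 1/3$;
* (c) $(1-|w|^2)\,|J''(w)/J'(w)|\le 3/2$.

*For each $w$, equality in (a) holds for some resolvent. The constants $1/3$ and $3/2$ are best possible.*

Together with [9], this gives the main theorem of [6] for all generators, with both positivity conditions replaced by sharp bounds. Solynin's theorem cannot give a positive constant in (b), since his sets may be bounded by a geodesic.

**Theorem 2.** *There is an absolute constant $K$ such that every resolvent of every $f\in\mathcal G$ extends to a $K$-quasiconformal homeomorphism of $\mathbb C$.*

This answers Question 2 of [5] with no restriction on $f$ or $r$. We do not compute $K$.

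**Theorem 3.** *Let $f\in\mathcal N$, $r>0$ and $a=r\operatorname{Re}f'(0)$. Then on $\Delta$*
$$\operatorname{Re}\frac{wJ_r'(w)}{J_r(w)}>\alpha(a):=\begin{cases}\dfrac1{2-a},&0<a\le\frac13,\\[3mm] \dfrac12+\dfrac12\sqrt{\dfrac a{a+8}},&a\ge\frac13.\end{cases}$$
*The constant $\alpha(a)$ is best possible for every $a>0$, even among generators with $f'(0)>0$. Moreover, (2) holds with $T=2/a$, and this is best possible for every $a\ge2$.*

For example, if $f'(0)=1$ and $r=1,2,4$, the previously known orders were $0.5$, $0.5$ and $0.6$. The sharp orders are $2/3$, $0.723\ldots$ and $0.788\ldots$.

If a non-real value of $rf'(0)$ is prescribed, the best order can exceed $\alpha(a)$. Section 4 expresses it exactly as the infimum of an explicit function of two real variables. We do not claim a closed form in that case.

For the last theorem, and throughout Sections 4–6, put
$$X=\tfrac12\big(a+\sqrt{a^2+8a}\big),\qquad\text{so that}\qquad a=\frac{X^2}{X+2}.$$
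Let $G_a$ be the resolvent of $z(1+z)/(1-z)$ with parameter $r=a$.

**Theorem 4.** *Let $f\in\mathcal N$ with $f'(0)>0$, and let $a=rf'(0)$. Then on $\Delta$*
$$\operatorname{Re}J_r'>\gamma(a):=\inf_\Delta\operatorname{Re}G_a'>0 .$$
*For $a\ge1$, this sharp constant is $\gamma(a)=\dfrac{X+2}{(X+1)(X+4)}$.*

## 2. Proof of Theorem 1

Since $\mathcal G$ is a cone, we may take $r=1$. Put $h(z)=z+f(z)$. At $z=J(w)$ we have $J'=1/h'$ and $J''/J'=-h''/(h')^2$.

**Lemma 5.** *Let $0\le t<1$ and $w\in\mathbb C$, and put $n=1+t^2-2t\operatorname{Re}w$. If $f\in\mathcal G$ and $h(t)=w$, then there are $A,B\in\mathbb C$ with $|B|\le2\operatorname{Re}A$ such that*
$$(1-t^2)h'(t)=p_0,\qquad \tfrac12(1-t^2)^2h''(t)=p_1-tp_0,$$
*where*
$$p_0=n+A,\qquad p_1=2t-\bar w-t^2w+B .$$
*Conversely, every such pair $(A,B)$ arises from some $f\in\mathcal G$ with $h(t)=w$.*

*Proof.* Let $\phi(\zeta)=(\zeta+t)/(1+t\zeta)$. Conjugating semigroups by $\phi$ shows that $f\in\mathcal G$ if and only if $(f\circ\phi)/\phi'\in\mathcal G$. By (1), the conditions $f\in\mathcal G$ and $h(t)=w$ are therefore equivalent to
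$$(1+t\zeta)^2f(\phi(\zeta))=(w-t)-(\bar w-t)\zeta^2+\zeta q(\zeta),\qquad\operatorname{Re}q\ge0 .$$
Adding $(1+t\zeta)^2(\phi(\zeta)-w)$ gives
$$(1+t\zeta)^2\big(h(\phi(\zeta))-w\big)=\zeta\big[1+t^2-2tw+q(\zeta)+(2t-\bar w-t^2w)\zeta\big].$$
Set $A=q(0)-2it\operatorname{Im}w$ and $B=q'(0)$. By Carathéodory's lemma, the possible pairs are exactly those with $|B|\le2\operatorname{Re}A$. The bracket equals $p_0+p_1\zeta+O(\zeta^2)$. In the variable $\xi=(\phi(\zeta)-t)/(1-t^2)=\zeta/(1+t\zeta)$ we get
$$h-w=p_0\xi+(p_1-tp_0)\xi^2+O(\xi^3).\qquad\square$$

Fix $w\in\Delta$. After conjugating by a rotation, we may assume that $J(w)=t\in[0,1)$. Put
$$\theta=1-|w|^2,\qquad \sigma=1-t^2,\qquad \ell=|w-t|,\qquad\text{so that}\quad n=\theta+\ell^2 .$$

**Part (a).** By the Cauchy–Schwarz inequality, $2t|w|+\sigma\sqrt\theta\le1+t^2$. Hence
$$n\ge\sigma\sqrt\theta, \tag{3}$$
and $\operatorname{Re}(1/J'(w))=(n+\operatorname{Re}A)/\sigma\ge\sqrt\theta$. Equality holds for $w=2t/(1+t^2)$ and $A=B=0$. Rotations give equality at every other point.

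**Part (b).** Since $H_J(0)=1$, assume $w\ne0$. Then
$$H_J(w)=\operatorname{Re}\left(1-\frac{h(t)h''(t)}{h'(t)^2}+\frac{2t\,h(t)}{(1-t^2)h'(t)}\right).$$
The right side does not change when $h$ is replaced by $h/|w|$. Moreover,
$$h(z)/|w|-z=(|w|^{-1}-1)z+|w|^{-1}f(z)$$
is again a generator. So it suffices to estimate the right side when $w=h(t)$ has modulus one.

In that case put $u=1-tw$ and $v=u/p_0$. Then $n=|u|^2$ and $wp_1=-u^2+wB$. By Lemma 5, the right side equals
$$\operatorname{Re}\left(1-\frac{2wp_1}{p_0^2}+\frac{4tw}{p_0}\right)=\operatorname{Re}\left(1+2v^2-4v+\frac4{p_0}-\frac{2wB}{p_0^2}\right).$$
Since $|B|\le2(\operatorname{Re}p_0-|u|^2)$, this is at least
$$1+2\operatorname{Re}v^2-4\operatorname{Re}v+4|v|^2=\tfrac13+6\big(\operatorname{Re}v-\tfrac13\big)^2+2(\operatorname{Im}v)^2\ge\tfrac13 .$$

For sharpness take $f(z)=1-z^2+2z(1+z)/(1-z)$. Then $h(0)=1$, $h'(0)=3$ and $h''(0)=6$. For small $z<0$ we have $h(z)\in\Delta$, and $H_J(h(z))\to1-6/9=1/3$ as $z\to0^-$.

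**Part (c).** Since $p_1-tp_0=\sigma(t-\bar w)+B-tA$, we have
$$\theta\left|\frac{J''(w)}{J'(w)}\right|=\frac{2\theta\,|\sigma(t-\bar w)+B-tA|}{|n+A|^2}. \tag{4}$$
With $k=|A|$, it suffices to prove
$$4\theta(\sigma\ell+2\operatorname{Re}A+tk)\le3(n^2+k^2+2n\operatorname{Re}A). \tag{5}$$
For fixed $k$, both sides are affine in $\operatorname{Re}A\in[0,k]$, so we check the two endpoints.

Suppose $\operatorname{Re}A=0$. By (3) and the arithmetic–geometric mean inequality,
$$4\theta\sigma\ell\le4n\ell\sqrt\theta\le\tfrac53n^2+\tfrac{12}5\theta\ell^2,\qquad 4\theta tk\le3k^2+\tfrac43\theta^2 .$$
Since $\frac{12}5\theta\ell^2+\frac43\theta^2\le\frac43(\theta+\ell^2)^2=\frac43n^2$, inequality (5) follows.

Suppose $\operatorname{Re}A=k$. From $3(n+k)^2\ge4\theta(2+t)(n+k)-\frac43\theta^2(2+t)^2$ we get
$$3(n+k)^2-4\theta(2+t)k\ge4\theta(2+t)\Big(\ell^2+\frac{\theta(1-t)}3\Big)\ge4\theta\Big(2\ell^2+\frac{\theta\sigma}2\Big).$$
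Now $\sigma-\theta=|w|^2-t^2\le2\ell$. Therefore
$$2\ell^2+\theta\sigma/2\ge2\ell^2+\sigma^2/2-\sigma\ell\ge\sigma\ell,$$
which proves (5).

For sharpness take $w=t$, $A=\theta$ and $B=-2\theta$ in Lemma 5. Then (4) equals $(2+t)/2$, which tends to $3/2$ as $t\to1$. $\square$

## 3. Proof of Theorem 2

A domain $\Omega$ is *$c$-uniform* if any $z_1,z_2\in\Omega$ can be joined by an arc $\Gamma\subset\Omega$ with the following two properties.

1. The length of $\Gamma$ is at most $c|z_1-z_2|$.
2. For each $z\in\Gamma$, one of the two subarcs into which $z$ divides $\Gamma$ has length at most $c\operatorname{dist}(z,\partial\Omega)$.

We use two classical results about simply connected domains $\Omega\subsetneq\mathbb C$.

* **Gehring–Hayman theorem** [14, Theorem 4.20]. A hyperbolic geodesic segment of $\Omega$ has Euclidean length at most $C_0$ times that of any curve in $\Omega$ with the same endpoints. The constant $C_0$ is absolute.
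* **Uniform domains are quasidisks** ([13]; see also [8]). If $\Omega$ is $c$-uniform, every conformal map of $\Delta$ onto $\Omega$ extends to a quasiconformal homeomorphism of $\widehat{\mathbb C}$, with dilatation bounded in terms of $c$.

Let $\Omega=J(\Delta)$, let $z_j=J(w_j)$, and let $\Gamma$ be the geodesic of $\Omega$ from $z_1$ to $z_2$. By Theorem 1(b), the geodesic *of $\Delta$* from $z_1$ to $z_2$ lies in $\Omega$. It is a line segment or a circular arc shorter than a semicircle. Hence property 1 holds with $c=\pi C_0/2$.

For property 2, parametrize the complete geodesic of $\Delta$ through $w_1,w_2$ as $w(s)$, $s\in\mathbb R$, by arclength for the metric $2|dw|/(1-|w|^2)$. Choose $w(0)$ to be its point nearest to $0$. The hyperbolic Pythagorean theorem gives
$$1-|w(s)|^2=\frac2{1+\beta\cosh s}\qquad\text{for some }\beta\ge1 .$$
By Theorem 1(c), $\big|\frac d{ds}\log|J'(w(s))|\big|\le\frac34$. So $g(s)=(1-|w(s)|^2)|J'(w(s))|$ satisfies
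$$g(s')\le4e^{-(s'-s)}e^{3(s'-s)/4}g(s)=4e^{-(s'-s)/4}g(s),\qquad0\le s\le s'.$$
For $s\ge0$, this and Koebe's one-quarter theorem give
$$\operatorname{length}J\big(w([s,\infty))\big)=\frac12\int_s^\infty g\le8g(s)\le32\operatorname{dist}\big(J(w(s)),\partial\Omega\big). \tag{6}$$
The same estimate holds for $(-\infty,s]$ when $s\le0$. This proves property 2 with $c=32$.

Thus $(J-J(0))/J'(0)$ extends to a $K_1$-quasiconformal homeomorphism $F$ of $\widehat{\mathbb C}$, with $K_1$ absolute. It remains to make the extension fix $\infty$.

Applying (6) to radii gives $|F|\le8$ on $\overline\Delta$. By compactness of the class of normalized univalent functions, the values of $F$ at $0$ and $\pm\frac12$ are uniformly separated. Hence all these maps $F$ form a spherically equicontinuous family [11, II.5]. It follows that $u_0=1/F^{-1}(\infty)$ satisfies $|u_0|\le k_0$ for an absolute constant $k_0<1$.

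In the coordinate $u=1/w$, consider the map equal to $u+u_0(1-|u|)$ for $|u|\le1$ and to the identity elsewhere. It is quasiconformal, with dilatation bounded in terms of $k_0$. In the coordinate $w$, it fixes $\overline\Delta$ pointwise and sends $\infty$ to $F^{-1}(\infty)$. Precomposing $F$ with this map completes the proof. $\square$

## 4. An exact region of values

Let $f\in\mathcal N$, $J=J_r$, $Q(z)=rf(z)/z$ and $\lambda=Q(0)=a+ib$. For $x>0$ and $y\in\mathbb R$ define
$$P=1+x+iy,\qquad L=|P|^2-1,\qquad \mu=\frac{2x}L,\qquad\nu=1-\mu,\qquad\eta=\frac{y-b}a,$$
$$M=P+\frac{(x+ia\eta)^2-a^2}{2a},\qquad R=\mu-\frac{(x-a)^2}{2a}-\frac{a\eta^2}2 .$$
Note that $0<\mu<1$ and $R\le\mu$.

**Lemma 6.** *Let $w\in\Delta$ and $Q(J(w))=x+iy$. Then $w=PJ(w)$ and $|1/J'(w)-M|<R$.*

*Conversely, let $x>0$, $y\in\mathbb R$ and $|V-M|<R$. Then there are $f\in\mathcal N$ with $rf'(0)=\lambda$ and $w\in\Delta$ such that $Q(J(w))=x+iy$ and $1/J'(w)=V$.*

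*Proof.* With $z=J(w)$, we have $w=zP$ and $1/J'(w)=P+zQ'(z)$. If $z=0$, then $M=P$ and $R=\mu>0$, so the claim holds. Assume $z\neq0$.

The function $\omega=(Q-\lambda)/(Q+\bar\lambda)$ runs through all holomorphic self-maps of $\Delta$ that fix $0$. By Dieudonné's lemma [2], the possible pairs $(\omega(z),\omega'(z))$ are exactly those with
$$|z\omega'(z)-\omega(z)|\le\frac{|z|^2-|\omega(z)|^2}{1-|z|^2}.$$
We have $Q'=\omega'\,(Q+\bar\lambda)^2/(2a)$ and $|Q+\bar\lambda|^2=|Q-\lambda|^2+4ax$. Multiplying by $|Q+\bar\lambda|^2/(2a)$ turns the inequality into
$$\left|zQ'-\frac{(Q-\lambda)(Q+\bar\lambda)}{2a}\right|\le\frac{2x|z|^2}{1-|z|^2}-\frac{|Q-\lambda|^2}{2a}. \tag{7}$$
The left side is $|P+zQ'-M|$. The right side increases strictly with $|z|$ and equals $R$ at $|z|=1/|P|$. Finally, $z\in J(\Delta)$ if and only if $|z|<1/|P|$. This proves the first assertion.

For the converse, choose $|z|$ slightly smaller than $1/|P|$ and apply the existence part of Dieudonné's lemma. $\square$

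Assume $R\ge0$. Direct computation gives $\operatorname{Im}M=y+x\eta$ and
$$d:=\operatorname{Re}M-R=\nu+\frac{x^2}a>0,\qquad e:=\operatorname{Re}M+R=2+2x-\nu-a-a\eta^2 .$$
Put $D=|M|^2-R^2=de+(y+x\eta)^2>0$. Inversion maps the disk $|V-M|<R$ onto the disk with center $\overline M/D$ and radius $R/D$. Therefore
$$\operatorname{Re}J'(w)>\frac dD \tag{8}$$
and, since $wJ'(w)/J(w)=PJ'(w)$,
$$\operatorname{Re}\frac{wJ'(w)}{J(w)}>\Phi(x,y):=\frac{(1+x)d+y(y+x\eta)-R(|P|-1-x)}D . \tag{9}$$
By the converse part of Lemma 6, the sharp order of starlikeness for a prescribed $\lambda$ is exactly
$$\inf\{\Phi(x,y):x>0,\ R>0\}.$$

We also need the range of $x$. Put $m=2/(x+2)$ and $\nu_0=1-m=x/(x+2)$. Then
$$\nu=\nu_0+\frac{my^2}L,\qquad R+\frac{a\eta^2}2\le R_0, \tag{10}$$
where
$$R_0:=m-\frac{(x-a)^2}{2a}=\frac{(x+2-a)(X-x)(x+X-a)}{2a(x+2)} .$$
Since $X>a$, the condition $R>0$ forces
$$a-2<x<X. \tag{11}$$

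## 5. Proof of Theorem 3

Put $\varepsilon=\min\{a,\,X/(X+2)\}$. We have $\varepsilon=a$ exactly when $X\le1$, that is, when $a\le1/3$. Also $a/(a+8)=X^2/(X+4)^2$. It follows that $\alpha(a)=1/(2-\varepsilon)$. By (9), it suffices to prove that $(2-\varepsilon)\Phi\ge1$ whenever $x>0$ and $R>0$.

### Reduction to a quadratic form

Let $s=a+\nu-\varepsilon(1+x)$. We use
$$d\,[(2-\varepsilon)(1+x)-e]=ds+(a\nu+x^2)\eta^2,$$
$$(2-\varepsilon)y(y+x\eta)-(y+x\eta)^2=(1-\varepsilon)y^2-\varepsilon xy\eta-x^2\eta^2,$$
and $|P|-1-x\le y^2/(2+2x)$. Together they give
$$E:=D\,[(2-\varepsilon)\Phi-1]\ge ds+a\nu\eta^2-\varepsilon xy\eta+\Big(1-\varepsilon-\frac{(2-\varepsilon)R}{2(1+x)}\Big)y^2 .$$

Let $s_0=a+\nu_0-\varepsilon(1+x)$ and $d_0=\nu_0+x^2/a$. The function $s_0$ is concave in $x$. It equals $a-\varepsilon\ge0$ at $x=0$, and $(1+X)\big(\frac X{X+2}-\varepsilon\big)\ge0$ at $x=X$. So $s_0\ge0$ by (11).

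By (10), $d\ge d_0$ and $s=s_0+my^2/L$. Furthermore,
$$\frac{d_0m}L=\mu\Big(\frac1{(x+2)^2}+\frac x{a(x+2)}\Big).$$
Since $\mu\ge R$ and $\nu\ge\nu_0$, we obtain
$$E\ge d_0s_0+a\nu_0\eta^2-\varepsilon xy\eta+cy^2, \tag{12}$$
where
$$c=1-\varepsilon-R\Big(\frac{2-\varepsilon}{2(1+x)}-\frac1{(x+2)^2}-\frac x{a(x+2)}\Big). \tag{13}$$
We now show that $E\ge0$.

### The case $a\le1$

Here $x<X\le2$ and $\varepsilon\le\frac12$. Since $0<R<1$, the expression (13) decreases in $\varepsilon$. Thus
$$c\ge\frac12-R\Big(\frac3{4(1+x)}-\frac1{(x+2)^2}-\frac x{x+2}\Big).$$
For $0\le x\le2$,
$$\frac3{4(1+x)}\le\frac{3-x}4,\qquad\frac1{(x+2)^2}\ge\frac{1-x}4,\qquad\frac x{x+2}\ge\frac x4 .$$
Hence $c\ge\frac12-\frac{2-x}4=\frac x4$, and
$$4a\nu_0c\ge\frac{ax^2}{x+2}\ge\frac{ax^2}{X+2}=\Big(\frac X{X+2}\Big)^2x^2\ge\varepsilon^2x^2 .$$
So the quadratic form in $(\eta,y)$ in (12) is nonnegative, and $E\ge0$.

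### The case $a\ge1$

Here $X\ge2$ and $\varepsilon=X/(X+2)\ge\frac12$. Put $\kappa=1-\varepsilon$. Then $a\kappa=2\varepsilon^2$ and $X-a=2\varepsilon$.

We first bound $c$. Since $a<x+2$, the bracket in (13) is at most
$$\frac3{4(1+x)}-\frac{1+x}{(x+2)^2}=\frac{8+4x-x^2}{4(1+x)(x+2)^2}\le\frac m{2(1+x)} .$$
Let $\tau=\frac32\kappa$. From $R\le1-(x-a)^2/(2a)$ and $(x-a+a\tau)^2\ge0$ we get
$$R-\tau(1+x)\le1-\tau(1+a)+\frac{a\tau^2}2=-\frac12+\frac32\varepsilon-\frac34\varepsilon^2-\frac94\varepsilon^3 .$$
Because $\frac94\varepsilon^3\ge\frac98\varepsilon^2$, the last expression is at most $-\frac12(1-\frac32\varepsilon)^2\le0$. So $R\le\frac32\kappa(1+x)$, and
$$c\ge\kappa\big(1-\tfrac34m\big)>0. \tag{14}$$

Next we use the term $d_0s_0$. In the present case
$$s_0=\frac{(X-x)(X-m)}{X+2},\qquad d_0=\frac{x(x^2+2x+a)}{a(x+2)} .$$
We have $x^2+2x+a\ge x(x+2\varepsilon)$. By (11), we also have $0<(X+2)(x+2-a)\le4(X+1)$. Therefore
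$$\frac{d_0s_0}{2R_0}=\frac{x(x^2+2x+a)(X-m)}{(X+2)(x+2-a)(x+2\varepsilon)}\ge\frac{x^2(X-m)}{4(X+1)}\ge\frac{x^2(2-m)}{12}.$$
By (10), $2R_0\ge a\eta^2$. Substituting in (12) gives
$$E\ge ac'\eta^2-\varepsilon xy\eta+cy^2,$$
where
$$c'=\nu_0+\frac{x^2(2-m)}{12}=x^2\Big(\frac{m^2}{4(1-m)}+\frac{2-m}{12}\Big).$$
By (14) and $a\kappa=2\varepsilon^2$,
$$4acc'\ge8\varepsilon^2x^2\Big(\frac{m^2}4+\frac{(1-\frac34m)(2-m)}{12}\Big)=\varepsilon^2x^2\,\frac{15m^2-10m+8}6\ge\frac{19}{18}\,\varepsilon^2x^2 .$$
Hence $E\ge0$ in this case too.

### Sharpness

Take $b=y=0$. Then $R=R_0>0$ for $\max\{0,a-2\}<x<X$, and
$$\Phi(x,0)=\frac{1+x}{2+2x-\nu_0-a}.$$
As $x\to X$, this tends to $1/\big(2-\frac X{X+2}\big)$. If $a\le1/3$, we may instead let $x\to0$, and the limit is $1/(2-a)$. By Lemma 6, $\alpha(a)$ cannot be increased.

### The bound $T=2/a$

Let $z=J(w)$. The Schwarz–Pick lemma gives $|Q'(z)|\le2x/(1-|z|^2)$. Using $|z|<1/|P|$, (10) and (11), we obtain
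$$\left|\frac{J(w)}{wJ'(w)}-1\right|=\frac{|zQ'(z)|}{|P|}<\mu\le\frac2{x+2}<\frac2a .$$
For $a\ge2$, take $b=y=0$ and $V=M$ in Lemma 6, and let $x\downarrow a-2$. Then $M/P-1\to-2/a$, so the bound is sharp. $\square$

## 6. Proof of Theorem 4

Now $b=0$ and $\eta=y/a$. Write $x+iy=\rho e^{i\vartheta}$ with $|\vartheta|<\pi/2$, and note that $\rho^2=\nu L$. By (8), $\operatorname{Re}J'(w)>1/N$, where
$$\begin{aligned}N=\frac Dd&=2+2x-\nu-a+\frac{y^2(a+2x-\nu)}{x^2+a\nu}\\&=2-2a+(a+2x-\nu)\,\frac{L+a}{L\cos^2\vartheta+a}.\end{aligned} \tag{15}$$
The set $\{R>0\}$ is bounded, so $N$ is bounded on it. Applying this to $G_a$ shows that $\gamma(a)>0$. We must prove that $1/N\ge\gamma(a)$ whenever $R>0$.

**Points with $x>0$ and $R=0$.** Put $z=(x+iy-a)/(x+iy+a)$ and $h_*(z)=z+az(1+z)/(1-z)$. The computation leading to (7) shows that $R=0$ means $|z|=1/|P|$. It also gives $h_*(z)=zP$ and $h_*'(z)=M$.

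Thus $|h_*(z)|=1$. Since $h_*$ is an open map, $z$ lies in the closure of $G_a(\Delta)=\{|h_*|<1\}$. Hence $1/N=\operatorname{Re}(1/M)\ge\gamma(a)$. The point $(x,y)=(X,0)$ corresponds to $h_*(z)=1$, and it gives
$$\frac1{\gamma(a)}\ge N(X,0)=\frac{(X+1)(X+4)}{X+2}=\frac1{G_a'(1)}. \tag{16}$$

**Points with $R>0$ and $2x\ge\nu$.** Keep $\vartheta$ fixed and increase $\rho$ until $R=0$. The quantity
$$2x-\nu=\rho\Big(2\cos\vartheta-\frac1{\rho+2\cos\vartheta}\Big)$$
increases, being a product of nonnegative increasing factors. The last quotient in (15) is positive and nondecreasing. So $N$ increases, and the previous case applies.

**Points with $R>0$ and $2x<\nu$.** The condition $R>0$ gives
$$\nu L=\rho^2<2ax+2a\mu<a\nu+2a\nu/L .$$
Hence $L^2-aL-2a<0$, that is, $L<X$. By (15) and (16),
$$N\le2-a+L<2+\frac{2X}{X+2}<N(X,0)\le\frac1{\gamma(a)}.$$
This completes the proof that $\operatorname{Re}J_r'>\gamma(a)$.

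**The value of $\gamma(a)$ for $a\ge1$.** By (16), it remains to show that $\operatorname{Re}G_a'(w)\ge G_a'(1)$ on $\Delta$. By continuity in $a$, we may assume that $a>1$ and $a\ne2$. Solving $h_*(z)=w$ gives
$$G_a(w)=\frac{\sqrt{(w+s_1)(w+s_2)}-1-a-w}{2(a-1)},\qquad s_{1,2}=\big(\sqrt{2a}\mp\sqrt{a-1}\big)^2 .$$
Here $s_1+s_2=6a-2$, $s_1s_2=(a+1)^2$ and $1<s_1<s_2$. Thus
$$G_a'(w)=\frac{\zeta+\zeta^{-1}-2}{4(a-1)},\qquad\zeta=\sqrt{\frac{w+s_2}{w+s_1}},\quad\operatorname{Re}\zeta>0 .$$

The point $\zeta^2$ lies in the disk with diameter $[u_1,u_2]$, where
$$u_1=\frac{s_2+1}{s_1+1}<u_2=\frac{s_2-1}{s_1-1}.$$
With $u=|\zeta|^2\ge u_1$, this means $(u_1+u_2)\operatorname{Re}\zeta^2\ge u^2+u_1u_2$. Since $2(\operatorname{Re}\zeta)^2=u+\operatorname{Re}\zeta^2$, we get
$$\big(\operatorname{Re}(\zeta+\zeta^{-1})\big)^2\ge\psi(u):=\Big(1+\frac1u\Big)^2\frac{(u+u_1)(u+u_2)}{2(u_1+u_2)} .$$
The function
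$$\frac{u\psi'(u)}{\psi(u)}=\frac u{u+u_1}+\frac u{u+u_2}-\frac2{u+1}$$
is increasing. At $u=u_1$ it equals
$$(s_2-s_1)\Big(\frac1{6a}-\frac1{2a(a+2)}\Big)\ge0 .$$
Hence $\psi(u)\ge\psi(u_1)=(u_1^{1/2}+u_1^{-1/2})^2$, which is the value of $(\zeta+\zeta^{-1})^2$ at $w=1$. Therefore $\operatorname{Re}G_a'(w)\ge G_a'(1)$. $\square$

**Remark.** For $a>2$, Theorem 3 gives $|\arg(wJ_r'/J_r)|<\arcsin(2/a)$. Fait, Krzyż and Zygmunt [7] proved that a strongly starlike function of order $\beta$ has a quasiconformal extension with complex dilatation at most $\sin(\pi\beta/2)$. So in this range, Theorem 2 is supplemented by the explicit bound $2/a$ on the complex dilatation.
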